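\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbf R}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\e}{\mathbf e}
\newcommand{\II}{\mathbb I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp Stability Criteria for the Non-Orthogonal Relative Equilibria of the Satellite Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative equilibria of a rigid body in a central field whose orbital plane misses the attracting center. For axisymmetric bodies we obtain a stability criterion valid for every radius and every potential. In the second order model it gives optimal radii for the stability of prolate bodies and the instability of moderately oblate ones, and it reveals a resonant instability absent from the restricted problem. We also treat the exact Newtonian potential. For asymmetric bodies we disprove two instability statements that had been suggested by numerical experiments.
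\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the steady motions of a rigid satellite around a spherical primary. In the classical \emph{restricted problem} the orbit is prescribed to be Keplerian, and the stability of the steady attitudes of an axisymmetric satellite has long been understood \cite{Ch,Li}. We consider the \emph{unrestricted problem}, in which orbit and attitude are coupled. It has \emph{conical} relative equilibria, whose orbital plane does not contain the center of attraction.

Such motions were found in \cite{AB} and, in a Hamiltonian setting, in \cite{WKM}; see also \cite{Be}. Their existence for a general axisymmetric potential is studied in \cite{VMG} and recently in \cite{CD}. The closest work on their stability is that of Mu\~noz-Lecanda, Rodr\'iguez-Olmos and Teixid\'o-Rom\'an \cite{MRT}, on the second order model. Let $C$ and $A$ be the axial and transverse moments of inertia. They prove that, for a given attitude and a large enough radius $R$, a conical equilibrium is stable if $C<A$ and unstable if $A<C<4A/3$. No bound on $R$ is given, and the case $C\ge 4A/3$ is left undecided. For asymmetric bodies they report numerical evidence that all parallel and all conical equilibria are unstable.

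We determine the spectrum and the definiteness of the reduced energy at the conical equilibria of an axisymmetric body for every radius and attitude. In the second order model this has the following consequences.
\begin{itemize}
\item If $C<A$, all conical equilibria of radius $R$ are nonlinearly stable \emph{if and only if}
\[R^4-3(2A-C)R^2-15A(A-C)\ge0 .\]
\item If $A<C\le 4A/3$, all conical equilibria with $R^2\ge 3A$ are unstable, and the constant $3$ is optimal for this class of bodies.
\item If $C>4A/3$, large orbits are gyroscopically stabilized as in the restricted problem, except that for $C>5A/3$ a band of instability of width of order $1/R$ opens inside the classical stability region.
\end{itemize}
For the exact potential of a prolate body, all conical equilibria of all large radii are stable if and only if every odd zonal harmonic vanishes. For asymmetric bodies we prove the expected instability of conical equilibria in two of the three principal planes. We show that it fails in the third plane, and that it fails for parallel equilibria.

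We do not decide nonlinear stability when the spectrum is imaginary and the energy is indefinite or degenerate.

\paragraph{Organization of the paper.}
Section \ref{sec:model} fixes the model. Section \ref{sec:axi} treats axisymmetric bodies. The general criterion is Theorem \ref{thm:gen}, its second order form is Theorem \ref{thm:cubic}, and the consequences above are Theorems \ref{thm:prolate}--\ref{thm:exact}. Section \ref{sec:asym} treats asymmetric bodies, using one example from the axisymmetric theory. Appendix \ref{app:A} collects standard stability tools and Appendix \ref{app:B} proves a polynomial inequality.

\section{Model of a Rigid Body in a Central Field}\label{sec:model}

\subsection{Hamiltonian Description}
The mass of the satellite and the gravitational parameter of the primary are set to $1$. Let $\bI$ be the inertia tensor. Its eigenvalues are positive and satisfy the strict triangle inequalities. Numerical values of radii are quoted in the unit of length of \cite{MRT}, for which $\tr\bI=1$.

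In body coordinates let $\bR$ be the position, $\mathbf P$ the linear momentum and $\Omega$ the angular velocity. The energy is $H=\frac12|\mathbf P|^2+\frac12\Omega\cdot\bI\Omega+V(\bR)$, and
\begin{equation}\label{eom}
\dot\bR=\mathbf P-\Omega\times\bR,\qquad \dot{\mathbf P}=-\Omega\times\mathbf P-\nabla V,\qquad \bI\dot\Omega=\bI\Omega\times\Omega+\bR\times\nabla V .
\end{equation}
The \emph{second order model} has the potential
\[V_2=-\frac1R-\frac{\tr\bI}{2R^3}+\frac{3\,\bR\cdot\bI\bR}{2R^5},\qquad R=|\bR| .\]

\subsection{Symmetries and Relative Equilibria}
The symmetry group $G$ is $SO(3)$ for an asymmetric body and $SO(3)\times S^1$ for an axisymmetric one. In a relative equilibrium the spatial position $\br$ rotates with a constant angular velocity $\xi=\omega\e_z$. For $\omega\ne0$, the equilibrium is \emph{orthogonal} if $\xi\perp\br$, \emph{parallel} if $\xi\parallel\br$, and \emph{conical} otherwise.

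We call a relative equilibrium \emph{stable} if it is $G_\mu$-stable (Appendix \ref{app:A}). Its \emph{eigenvalues} are those of the linearized reduced system. It is \emph{unstable} if one of them has positive real part, and \emph{elliptic} if all are simple, nonzero and imaginary.

\section{Axisymmetric Case}\label{sec:axi}

Let $\bn$ be the symmetry axis and $\psi$ the angle between $\br$ and $\bn$. For now $V=V(R,\psi)$ is any smooth potential. The total angular momentum $\mathbf J$ and the axial spin momentum $s$ are conserved.

There are no conical equilibria with $\sin\psi=0$, since the force is radial there. As in \cite{MRT} we also leave out $\psi=\pi/2$, which carries none when $V$ is equatorially symmetric. Put
\begin{equation}\label{param}
\begin{gathered}
N=RV_R,\qquad \tau=\tan\psi,\qquad y=\tau V_\psi/N,\qquad Y=1+y,\qquad Q=1-y,\\
a=A/R^2,\qquad \alpha=aQ,\qquad m=aQ^2 .
\end{gathered}
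\end{equation}

\subsection{Conical Equilibria: Characterization}
The following is essentially contained in \cite{VMG}, and in \cite{MRT} for $V_2$.

\begin{prop}\label{prop:ex}
There is a conical equilibrium with given $(R,\psi)$ if and only if $N>0$ and $y\ne0,1$. It is unique up to symmetries and time reversal. Its momentum is $\mathbf J=j\e_z$ with $j=\omega R^2(1+\alpha)/Q$.
\end{prop}

\begin{proof}
The gradient $\nabla_\br V=\omega^2(\br-(\br\cdot\e_z)\e_z)$ lies in the plane of $\br$ and $\bn$. Hence so does $\e_z$. In a basis $(\e_x,\e_z)$ of this plane write
\[\br=R(\cos\varkappa,\sin\varkappa),\qquad \bn=(\cos\beta,\sin\beta),\qquad \beta-\varkappa=\psi,\qquad \cos\varkappa>0,\]
and let $\mathbf u_\vartheta=(-\sin\vartheta,\cos\vartheta)$. The orbital and spin momenta are $L\mathbf u_\varkappa$ and $\Sigma\mathbf u_\beta+s\bn$, where $L=\omega R^2\cos\varkappa$ and $\Sigma=\omega A\cos\beta$. The balance of forces reads
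\[\tan\varkappa=V_\psi/N,\qquad L^2=R^2N ,\]
so that $\cos\beta=Q\cos\psi\cos\varkappa$. The balance of torques says that $\mathbf J\parallel\e_z$, that is, $s\cos\beta=L\sin\varkappa+\Sigma\sin\beta$. Since $\varkappa\neq0$, this determines $s$ if $Q\ne0$ and has no solution if $Q=0$. Finally $j\cos\beta=\mathbf J\cdot\mathbf u_\beta=L\cos\psi+\Sigma$.
\end{proof}

\subsection{Conical Equilibria. Stability for a General Potential}
Assume that $\alpha\ne-1$, that is, $j\neq0$. Define
\[r=3+\frac{R^2V_{RR}}N,\qquad h=2y+\frac{\tau RV_{R\psi}}N,\qquad k=\tau^2\Big(y+\frac{V_{\psi\psi}}N\Big)+y^2(2+y),\qquad U=\frac{\tau^2+y^2}{1+\alpha},\]
and the symmetric matrices
\begin{equation}\label{SM}
\begin{gathered}
S_0=\begin{bmatrix}r&h&2\\h&k&2y\\2&2y&1+Y/\alpha\end{bmatrix},\qquad
S=S_0+U\begin{bmatrix}0&0&0\\0&m&1\\0&1&1/m\end{bmatrix},\\
M=[1]\oplus\frac{\tau^2}{1+\alpha}\begin{bmatrix}y+\alpha&1\\1&(1+a)/y\end{bmatrix}.
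\end{gathered}
\end{equation}

\begin{thm}\label{thm:gen}
The eigenvalues of a conical equilibrium with $j\ne0$ are $\pm i\sqrt{N\lambda}/R$, where $\lambda$ runs over the three roots of $\det(S-\lambda M)$. Moreover:
\begin{enumerate}
\item The Hessian of the reduced energy is definite if and only if $y(1+\alpha)>0$ and $S>0$. In that case the equilibrium is stable.
\item If $y(1+\alpha)>0$ and $S$ has a negative eigenvalue, the equilibrium is unstable.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Reduction.} We eliminate the node in the manner of Jacobi and Deprit \cite{De}. Fix $s$ and $\mathbf J=j\e_z$. For a state near the equilibrium, measure the angles $\varkappa,\beta$ of $\br,\bn$ inside the plane that they span, starting from the line of that plane orthogonal to $\mathbf J$. Let $p_\varkappa,p_\beta$ be the components of the orbital and spin momenta normal to the plane, and let $p_R=\dot R$.

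A rotation of the plane about the nodal line contributes nothing to the Liouville form, because $\mathbf J$ is orthogonal to that line. The form therefore restricts to
\[p_R\,dR+p_\varkappa\,d\varkappa+p_\beta\,d\beta+j\,d\gamma_1+s\,d\gamma_2,\]
where $\gamma_1,\gamma_2$ are the rotation angles about $\mathbf J$ and $\bn$. So $(R,\varkappa,\beta,p_R,p_\varkappa,p_\beta)$ are Darboux coordinates on the reduced space. Up to a constant,
\[H=\frac{p_R^2}2+\frac{p_\varkappa^2}{2R^2}+\frac{p_\beta^2}{2A}+W,\qquad W=\frac{L^2}{2R^2}+\frac{\Sigma^2}{2A}+V(R,\beta-\varkappa),\]
where $L,\Sigma$ are defined by
\[L\mathbf u_\varkappa+\Sigma\mathbf u_\beta+s\bn=(0,j'),\qquad j'=j\sqrt{1-(p_\varkappa+p_\beta)^2/j^2}.\]
Thus $H$ is even in the three momenta, which vanish at the equilibrium, and there $\partial W/\partial j'=\omega$. The second variation of $H$ is the sum of $d^2W$, taken at $j'=j$, and of
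\[\mathcal G=p_R^2+\frac{p_\varkappa^2}{R^2}+\frac{p_\beta^2}{A}-\frac\omega j(p_\varkappa+p_\beta)^2 .\]

\emph{The form $d^2W$.} At $j'=j$ we have
\begin{equation}\label{LS}
L\sin\psi=j\sin\beta-s,\qquad \Sigma\sin\psi=s\cos\psi-j\sin\varkappa .
\end{equation}
Hence $(R,\psi,\Sigma)$ are local coordinates, and $L$ is determined by
\[\Phi:=\tfrac12(L^2+\Sigma^2+s^2)+L\Sigma\cos\psi+Ls\sin\psi=\tfrac12j^2 .\]
At the equilibrium $\Phi_L=j\cos\varkappa$, $\Phi_\Sigma=j\cos\beta$ and $\Phi_\psi=Lj\sin\varkappa$. It follows that $W-(\omega/j)\Phi$ is critical in $(R,\psi,L,\Sigma)$, and $d^2W$ is its Hessian restricted to $\ker d\Phi$. Write
\[\delta R=Ru_1,\qquad \delta\psi=\tau u_2,\qquad \delta\Sigma=\frac{Lu_3}{Q\cos\psi},\qquad \delta L=Ll .\]
Then $d\Phi=0$ means $l=-yu_2-u_3$. Put $\varepsilon=\omega R^2/j=Q/(1+\alpha)$. Using $\Phi_{L\psi}=j\sin\varkappa$ and $\Phi_{\psi\psi}=L^2-Lj\cos\varkappa$, we obtain
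\begin{align*}
\frac{d^2W}N={}&ru_1^2+\frac{2\tau RV_{R\psi}}Nu_1u_2+\frac{\tau^2V_{\psi\psi}}Nu_2^2-4u_1l-2ylu_2\\
&+(1-\varepsilon)(l^2+\tau^2u_2^2)+\Big(\frac1a-\varepsilon\Big)\frac{1+\tau^2}{Q^2}u_3^2+\frac{2\varepsilon}Q(\tau^2u_2-l)u_3 .
\end{align*}
Now $1-\varepsilon=y+m/(1+\alpha)$ and $1/a-\varepsilon=1/(a(1+\alpha))$. Substituting these and the value of $l$ gives $d^2W=N\,u\cdot Su$.

\emph{The form $\mathcal G$.} Inverting a rank one perturbation of a diagonal form gives
\[\mathcal G^{-1}=\delta R^2+R^2\Big(\delta\varkappa^2+a\,\delta\beta^2+\frac Qy(\delta\varkappa+a\,\delta\beta)^2\Big).\]
By \eqref{LS}, $\delta\beta=\tau(Qu_2-u_3)/(1+\alpha)$, and $\delta\varkappa=\delta\beta-\tau u_2$. Hence $\mathcal G^{-1}=R^2\,u\cdot Mu$.

The linearized equations are therefore $R^2M\ddot u+NSu=0$, which gives the eigenvalues. The form $\mathcal G$ has at least two positive directions, and $\det M=\tau^4a/(y(1+\alpha))$. So $M>0$ exactly when $y(1+\alpha)>0$, and item 1 follows from (A1) in Appendix \ref{app:A}. If $M>0$ and $S$ has a negative direction, some $\lambda$ is negative, which is item 2.
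\end{proof}

\subsection{Conical Equilibria. Stability in the Second Order Model}
Let $V=V_2$, $c=\cos^2\psi$ and $q=(A-C)/R^2$. Then $RN=1+\frac32q(3c-1)$. Put $x=y/\tau^2$, so that
\begin{equation}\label{xy}
x=\frac{3qc}{RN},\qquad y=\frac{3q(1-c)}{RN},\qquad \frac1{RN}=1-x+\frac y2,\qquad 3q=\frac{x+y}{1-x+y/2}.
\end{equation}
Both $x$ and $y$ are positive for prolate bodies ($C<A$) and negative for oblate ones ($C>A$). Differentiating $V_2$ gives
\[r=1-2x+y,\qquad h=-y,\qquad k=yY^2 .\]
Define
\begin{align*}
f_0&=x(Y+m)^2+(m-2y)^2+yQ^2+mYQ,\\
f_1&=y(x+y)+m(2x-y)+\alpha^2(Q+2xY),\\
g_0&=y(x+y)+m\big(4y+x(4+18y+9y^2)\big)+m\alpha\big(4(1+x)Q+25xy\big),\\
g_1&=9my+\alpha^2(4-3y),\qquad\qquad D=rf_0-g_0 ,
\end{align*}
and the cubic
\begin{equation}\label{chi}
\chi(\lambda)=(r-\lambda)(\alpha^2\lambda^2-f_1\lambda+xf_0)-x(g_0-g_1\lambda)=-\alpha^2\lambda^3+e_1\lambda^2-e_2\lambda+xD .
\end{equation}
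Thus $e_1=r\alpha^2+f_1$ and $e_2=rf_1+x(f_0-g_1)$.

\begin{thm}\label{thm:cubic}
Consider any conical equilibrium of the second order model with $\alpha\ne-1$.
\begin{enumerate}
\item Its eigenvalues are $\pm i\sqrt{N\lambda}/R$ with $\chi(\lambda)=0$. It is elliptic if and only if $e_1$, $e_2$, $xD$ and the discriminant of $\chi$ are all positive. It is unstable if and only if one of these four numbers is negative.
\item If the body is prolate and $\alpha>-1$, it is stable when $D>0$ and unstable when $D<0$.
\item If the body is oblate or $\alpha<-1$, the Hessian of the reduced energy is not definite.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=S-\lambda M$ and $\Theta=xm(1+\alpha)/y$. Expanding \eqref{SM} with $\tau^2=y/x$ and $am=\alpha^2$ gives
\[x\Theta(T_{22}T_{33}-T_{23}^2)=\alpha^2\lambda^2-f_1\lambda+xf_0,\qquad \Theta(y^2T_{33}+4yT_{23}+4T_{22})=g_0-g_1\lambda .\]
Hence $x\Theta\det T=\chi$. The roots of $\chi$ are all real and nonnegative exactly when the four numbers are nonnegative. They are positive and distinct exactly when the four numbers are positive. This proves item 1.

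In item 2 we have $\Theta>0$, $S_{22}>0$, $S_{22}S_{33}-S_{23}^2=f_0/\Theta$ and $\det S=D/\Theta$. By Theorem \ref{thm:gen} it suffices to show that $f_0>0$. This is evident for $y<1$. For $y>1$ the hypothesis $\alpha>-1$ gives $m<y-1$. The function $(m-2y)^2+yQ^2+mYQ$ decreases for $m\in[0,y-1]$ and equals $4y$ at $m=y-1$, so again $f_0>0$.

In item 3 we have $y(1+\alpha)<0$, since $y<0$ implies $\alpha>0$ and $\alpha<0$ implies $y>1$.
\end{proof}

\begin{rem}
The formula for the eigenvalues extends to $\alpha=-1$ by continuity. Indeed, the quotient of the phase space by $G$ is smooth there, and the linearization on it has the six eigenvalues above together with two zeros.
\end{rem}

\subsection{Prolate Bodies}
Let $C<A$ and define $R_*>0$ by
\[R_*^2=\tfrac12\Big(3(2A-C)+\sqrt{9(2A-C)^2+60A(A-C)}\Big).\]
This is the radius at which the radial Hessian entry $H_1$ of the isolated equilibria ($\psi=0$) computed in \cite{MRT} changes sign. We show that no conical equilibrium loses stability earlier.

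\begin{thm}\label{thm:prolate}
In the second order model, if $R\ge R_*$ then a conical equilibrium exists for every $\psi\in(0,\pi)\setminus\{\pi/2\}$, and it is stable. If $R<R_*$, the conical equilibria with $\psi$ close to $0$ are unstable.
\end{thm}

\begin{proof}
The condition $R\ge R_*$ is equivalent to $a(3+15q)\le1-3q$. Assume that it holds. As $0<q<a$, we get $q<1/6$. Hence $RN>3/4$ and $0<y<2/3$, which gives existence and $\alpha>0$. By \eqref{xy} the condition becomes
\begin{equation}\label{astar}
a\le\frac{2-4x-y}{6+4x+13y},
\end{equation}
and in particular $x<1/2$.

Since $U>0$, we have $S\ge S_0$, and it is enough to prove $S_0>0$. The lower $2\times2$ block of $S_0$ has positive diagonal and determinant $y(Q^2+Y^3/\alpha)>0$. Furthermore
\[\det S_0=\frac y\alpha\,(YE-aQZ),\qquad E=rY^2-y,\qquad Z=9y+4Y^2-rQ^2>0 .\]
By \eqref{astar}, the positivity of this determinant follows from the identity
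\begin{multline*}
(6+4x+13y)YE-(2-4x-y)QZ\\
=y\big[4+24x(1-2x)+(110-164x)y+(88-88x-16x^2)y^2+(50-20x)y^3+14y^4\big],
\end{multline*}
in which every term is positive for $0<x<1/2$.

Now let $R<R_*$ and $\psi\to0$. Then $y\to0$ and $x\to3q/(1+3q)$, so
\[D\to(x+a+ax)\big(1-2x-a(3+2x)\big)=(x+a+ax)\,\frac{1-3q-a(3+15q)}{1+3q}<0 .\]
Theorem \ref{thm:cubic} gives instability.
\end{proof}

\begin{rem}
When $\tr\bI=1$, the supremum of $R_*^2$ over all prolate bodies is $(3+2\sqrt6)/2<4$. So $R\ge2$ suffices for every body and every attitude.
\end{rem}

\subsection{Oblate Bodies}
Put $\theta=3(C-A)/A\in(0,3)$, so that $3q=-\theta a$.

\begin{thm}\label{thm:oblate}
In the second order model, if $A<C\le4A/3$ and $R^2\ge3A$, every conical equilibrium is unstable. The constant $3$ cannot be lowered: for every $a>1/3$ there are such bodies with elliptic conical equilibria at $R^2=A/a$.
\end{thm}

\begin{proof}
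The hypotheses say that $\theta\le1$ and $a\le1/3$. Proposition \ref{prop:ineq} shows that then $D>0$ or $e_2<0$. Since $x<0$, Theorem \ref{thm:cubic} gives instability.

Fix $a>1/3$, and evaluate \eqref{xy} and \eqref{chi} at $c=0$. As $\theta\to0$ we have $y\to0$ and $D\to a(1-3a)<0$. Choose $\theta$ so small that $-1<y<0$ and $D<0$. Since $x=0$, the roots of $\chi$ are
\[0,\qquad 1+y\in(0,1),\qquad f_1/\alpha^2=Q-y/a+y^2/\alpha^2>1 .\]
For small $c>0$ they remain real and simple, and their product $xD/\alpha^2$ is positive. So all three are positive.
\end{proof}

For $C>4A/3$, Theorem \ref{thm:cubic} decides ellipticity at each radius. For large radii the answer takes the following form, in which $\gamma$ is the classical threshold of the restricted problem \cite{Ch,Li}.

\begin{thm}\label{thm:band}
Let $\theta>1$ and
\[\gamma=\frac{(\theta+1)\sqrt{\theta+2}-\sqrt{\theta-1}}{(\theta+3)\sqrt\theta}.\]
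In the second order model the following holds for all large $R$.
\begin{enumerate}
\item If $\psi$ is fixed with $\cos2\psi\ne0$, the conical equilibrium is elliptic when $|\cos\psi|<\gamma$ and unstable when $|\cos\psi|>\gamma$.
\item If $\theta\ne2$ and $\cos2\psi=\sigma\sqrt A/R$ with $\sigma$ fixed, it is elliptic when $2\sigma^2>\theta-2$ and unstable when $2\sigma^2<\theta-2$.
\end{enumerate}
\end{thm}

\begin{proof}
As $a\to0$, we have $x=-\theta ca$, $y=-\theta(1-c)a$ and $\alpha=m=a$, all up to $O(a^2)$. Hence
\[a^{-2}\chi=\big(1-\lambda+O(a)\big)\big(F(\lambda)+O(a)\big)+\theta ca\big(F_1(\lambda)+O(a)\big),\]
where
\begin{align*}
F&=\lambda^2-\big(1+\theta+\theta^2-\theta(\theta+3)c\big)\lambda+\theta(\theta-1)c,\\
F_1&=\theta^2(1-c)-4\theta+4+\big(9\theta(1-c)-4\big)\lambda .
\end{align*}
The roots of $F$ are positive and distinct exactly when $1+\theta+\theta^2-\theta(\theta+3)c>2\sqrt{\theta(\theta-1)c}$, that is, when $\sqrt c<\gamma$. For $\sqrt c>\gamma$ they are negative or non-real. Also $F(1)=\theta(\theta+1)\cos2\psi$. This proves item 1.

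At $c=1/2$ the roots of $F$ are $1$ and $\theta(\theta-1)/2\neq1$. Moreover $F'(1)=(2-\theta)(\theta+1)/2$ and $F_1(1)=\theta(\theta+1)/2$. In item 2 we therefore have
\[a^{-3}\chi(1+\sqrt a\,\Lambda)\longrightarrow-\frac{\theta+1}2\Big((2-\theta)\Lambda^2+2\theta\sigma\Lambda-\frac{\theta^2}2\Big).\]
The bracket has discriminant $2\theta^2(2\sigma^2+2-\theta)$. When this is nonzero, its sign decides whether the two roots of $\chi$ near $1$ are real.
\end{proof}

\begin{rem}
For $C>5A/3$ the unstable band is, to leading order, $\cos^22\psi<(3C-5A)/(2R^2)$. It lies inside the region $|\cos\psi|<\gamma$. It is a resonance between an attitude mode and the radial oscillation of the orbit, a degree of freedom which the restricted problem lacks.
\end{rem}

\subsection{The Exact Potential}
Let the mass distribution be axisymmetric and contained in the ball of radius $b$ about its center of mass. For $R>b$ the Newtonian potential is
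\[V=-\frac1R-\sum_{n\ge2}\frac{a_nP_n(\cos\psi)}{R^{n+1}},\qquad a_2=A-C,\qquad |a_n|\le b^n ,\]
where $P_n$ are the Legendre polynomials.

\begin{thm}\label{thm:exact}
Let $C<A$.
\begin{enumerate}
\item For each $t_0>0$, all conical equilibria with $|\cos\psi|\ge t_0$ and $R$ large enough are stable.
\item If $a_n=0$ for all odd $n$, all conical equilibria with $R\ge Kb^2/\sqrt{A-C}$ are stable, where $K$ is an absolute constant.
\item If $a_n\ne0$ for some odd $n$, there are unstable conical equilibria at every sufficiently large radius.
\end{enumerate}
\end{thm}

\begin{proof}
Write $V_\psi=3a_2R^{-3}\sin\psi\cos\psi\,(1+\phi)$, where
\[\phi=\sum_{n\ge3}\frac{a_n}{3a_2R^{n-2}}\,\frac{P_n'(\cos\psi)}{\cos\psi}.\]
In case 1 put $\delta=1/R$. In case 2 put $\delta=b^4/(a_2R^2)$, which is at least $b^2/R^2$.

In both cases $\phi$, $R\phi_R$ and $\tau\phi_\psi$ are $O(\delta)$. This is clear in case 1, where $\tau$ is bounded. In case 2, $P_n'(\cos\psi)/\cos\psi$ is a polynomial in $c$. By Markov's inequality, it and its $c$-derivative are bounded on $[0,1]$ by a fixed power of $n$. Since $\tau\phi_\psi=-2\sin^2\psi\,\phi_c$, the estimates hold with absolute constants.

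Consequently $RN=1+O(\delta)$, $r=1+O(\delta)$, $0<y=O(\delta)$, $0<\alpha=O(\delta)$ and $h=-y(1+O(\delta))$. Moreover
\[\tau^2\Big(y+\frac{V_{\psi\psi}}N\Big)=\frac{\tau^2\cos\psi}N\,\partial_\psi\Big(\frac{V_\psi}{\cos\psi}\Big)=y\,\frac{1+\phi+\tau\phi_\psi}{1+\phi},\]
so $k=y(1+O(\delta))$. Multiplying $S_0$ on both sides by $\diag(1,y^{-1/2},\alpha^{1/2})$ gives $\Id+O(\sqrt\delta)$. Thus $S\ge S_0>0$ for small $\delta$, and Theorem \ref{thm:gen} gives items 1 and 2.

For item 3, recall that $P_n'(0)\ne0$ exactly for odd $n$. Hence $V_\psi(R,\pi/2)\ne0$ for all large $R$. Since $R^3V_\psi\to3a_2\sin\psi\cos\psi$ in $C^1$, the function $V_\psi(R,\cdot)$ has a simple zero $\psi_0(R)\ne\pi/2$ which tends to $\pi/2$. At $\psi_0$ we have $y=0$ and $\alpha=m=a$, and the matrix $S$ takes on the vector $(0,1,-a)$ the value
\[\frac{\tau^2V_{\psi\psi}}N+a+a^2=\frac{-3a_2\tau^2(1+o(1))+O(1)}{R^2}.\]
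This is negative for large $R$, because $|\tau|\to\infty$. On one side of $\psi_0$ the number $y$ is small and positive, and there item 2 of Theorem \ref{thm:gen} applies.
\end{proof}

\section{Asymmetric Case}\label{sec:asym}

We return to $V_2$ and rescale lengths and time so that the equilibrium has $R=1$. The notation of this section is independent of \eqref{param}. Put $w=\omega^2$ and
\[\bK=3\bI+\big(1+\tfrac32\tr\bI-\tfrac{15}2\bR\cdot\bI\bR\big)\Id,\qquad t=\bR\cdot\bK\bR .\]
Differentiating $V_2$, we find at $R=1$
\begin{equation}\label{K}
\nabla V_2=\bK\bR,\qquad \tr\bK=5t-2,\qquad d^2V_2=\bK+(2+5t)\bR\bR^T-5(\bK\bR\bR^T+\bR\bR^T\bK).
\end{equation}

\subsection{Parallel Equilibria. Stability}
Here $\bR=\e_3$ is a principal axis, $\Omega=\omega\e_3$ and $\nabla V_2=0$. With $p_i=3(I_i-I_3)$, the equilibrium condition is $p_1+p_2=-2$, and $d^2V_2=\diag(p_1,p_2,2)$.

In the linearization of \eqref{eom} the axial displacement decouples, with eigenvalues $\pm i\sqrt2$. A transverse mode $(\delta R_1,\delta R_2,\delta\Omega_1,\delta\Omega_2)$ with eigenvalue $\Lambda$ lies in the kernel of
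\[\begin{bmatrix}\Lambda^2+p_1-w&-2\omega\Lambda&\omega&\Lambda\\2\omega\Lambda&\Lambda^2+p_2-w&-\Lambda&\omega\\0&p_2&I_1\Lambda&-\omega p_2/3\\-p_1&0&\omega p_1/3&I_2\Lambda\end{bmatrix}.\]
With $\sigma=-\Lambda^2$, its determinant is
\begin{align*}
\mathcal P(\sigma)={}&\big(\sigma^2-2(w-1)\sigma+(p_1-w)(p_2-w)\big)\big(\tfrac19p_1p_2w-I_1I_2\sigma\big)\\
&-\sigma\big(p_2I_2(p_1+w-\sigma)+p_1I_1(p_2+w-\sigma)\big)+\tfrac13p_1p_2\big((2w-3)\sigma+w-2w^2\big).
\end{align*}

\begin{prop}
A parallel equilibrium is unstable if and only if $\mathcal P$ has a root outside $[0,\infty)$. For a nonempty open set of asymmetric bodies and angular velocities it is elliptic.
\end{prop}

\begin{proof}
The first claim has just been shown. For the second take $\bI=\diag(35,31,100/3)$ and $w=6$. Then $(p_1,p_2)=(5,-7)$ and
\[-\tfrac37\mathcal P=465\sigma^3-4622\sigma^2+4892\sigma-200 .\]
At $\sigma=0,1,2,10$ the right side has signs $-,+,-,+$. So the roots are positive, simple and different from $2$. Openness follows from (A3).
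\end{proof}

\subsection{Conical Equilibria: Characterization}
Choose a body frame in which $\xi=\omega\e_z$ and $\bR=(\rho,0,z)$, with $\rho z\ne0$. The equilibrium conditions are that $\bK\bR=w\rho\,\e_x$ and that $\e_z$ is an eigenvector of the locked inertia tensor $\II=\bI+R^2\Id-\bR\bR^T$. Together with \eqref{K} they give
\begin{equation}\label{Kcon}
\bK=\begin{bmatrix}w-3z^2&0&3\rho z\\0&p&0\\3\rho z&0&-3\rho^2\end{bmatrix},\qquad t=w\rho^2,\qquad p=1-w+5t,\qquad 3\bI=\bK+\nu\,\Id
\end{equation}
for some $\nu$. Then $3\II=\diag(\nu+w,\ \nu+p+3,\ \nu)$. Conversely, every $(w,t,\nu)$ with $0<t<w$ for which $\bI$ is an inertia tensor defines a conical equilibrium.

Define $\zeta,d>0$ by $\zeta d=3t$ and $d-\zeta=w-3$. The principal moments are $I_-=(\nu-\zeta)/3$ and $I_+=(\nu+d)/3$ in the plane of $\bR$ and $\xi$, and $I_\perp=(\nu+p)/3$ normal to it.

\subsection{Conical Equilibria. Stability}

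\begin{thm}
At a conical equilibrium of an asymmetric body the Hessian of the reduced energy is never definite. If $I_\perp$ is the largest or the smallest moment, the equilibrium is unstable. If $I_\perp$ is the intermediate moment, there is a nonempty open set of parameters $(w,t,\nu)$ for which it is elliptic.
\end{thm}

\begin{proof}
\emph{The Hessian.} We apply (A4) with $\delta\xi=\omega(v_x,v_y,v_z)$. The variable $v_z$ has diagonal entry $-w\nu/3$ and is coupled only to $\delta R_x$, with entry $-2w\rho$. Eliminating it removes one negative direction. By \eqref{K} and \eqref{Kcon}, what remains splits into the blocks
\[B_1=\begin{bmatrix}-3+5\rho^2-10t+5t\rho^2+12t/\nu&5\rho z(1-w+t)&wz\\5\rho z(1-w+t)&2-5\rho^2+5tz^2&w\rho\\wz&w\rho&-w^2/3\end{bmatrix},\]
\[B_2=\begin{bmatrix}p-w&wz\\wz&-w(p+3)/3\end{bmatrix},\]
in the variables $(\delta R_x,\delta R_z,v_x)$ and $(\delta R_y,v_y)$. The reduced Hessian therefore has the same index and nullity as $B_1\oplus B_2$. The entry $-w^2/3$ gives it a negative direction, and it is positive in the direction of $\mathbf P$. So it is not definite. The determinants are
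\[\det B_2=-3w(I_\perp-I_-)(I_\perp-I_+),\qquad \det B_1=\frac{w^2\rho^2z^2}{3\nu}\,\Gamma,\]
where
\[\Gamma=5\nu(5w^2-12w+12)-24w+60t(\nu-w).\]

\emph{We claim that $\Gamma>0$.} The inequalities $I_->0$ and $I_-+I_\perp>I_+$ read
\[\nu>\zeta,\qquad (\tfrac53\zeta-2)\,d>2-\nu .\]
If $\nu\ge w$, the bound $5w^2-12w+12\ge24/5$ gives $\Gamma\ge0$. Equality would require $\nu=w=6/5$, which is excluded by $\nu+w-3>d>0$.

If $\nu<w$, we use $3t=\zeta d<\nu(\nu+w-3)$ to get
\[\Gamma>5\nu w^2-24w+20\nu(\nu^2-3\nu+3)\ge5\nu(w^2+3)-24w .\]
For $\nu\ge7/5$ this is at least $7w^2-24w+21>0$. For $\nu<7/5$ we have $(\frac53\zeta-2)d>3/5$. This forces $\nu>\zeta>6/5$ and $d>9/5$, whence $w>3$ and $\Gamma>6(w-1)(w-3)>0$. The claim is proved.

By (A2), the product of the eight eigenvalues has the sign of $-(I_\perp-I_-)(I_\perp-I_+)$. This proves instability when $I_\perp$ is an extreme moment.

\emph{Elliptic examples.} Take $(w,t,\nu)=(14/3,\,4/3,\,18/7)$. Then $p=d=3$ and $\zeta=4/3$, so the body is axisymmetric with $A=I_+=I_\perp=13/7$ and $C=I_-=26/63$. In the notation of Section \ref{sec:axi}, $N=t=4/3$ and $3q=13/3$. By \eqref{xy}, $(x,y,a)=(5/4,\,2,\,13/7)$, and \eqref{chi} becomes
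\[\chi=-\tfrac{13}{392}\big(104\lambda^3-952\lambda^2+600\lambda-75\big).\]
The bracket has signs $-,+,-,+$ at $\lambda=0,\frac14,1,9$. On the eight-dimensional $SO(3)$-reduced space the spectrum thus consists of three simple imaginary pairs and of a double zero due to the axial symmetry.

Now increase $w$ slightly, keeping $t$ and $\nu$ fixed. Then $p$ decreases and $d$ increases, so $I_-<I_\perp<I_+$, and the triangle inequalities persist. By (A3) the three pairs remain imaginary and simple. The remaining pair is close to zero and is either real or imaginary. The product of all eigenvalues is positive, so this pair is imaginary and nonzero. The equilibrium is elliptic, and by (A3) this is an open condition.
\end{proof}

\begin{rem}
The two elliptic examples have $R^2=3/298$ and $R^2\approx63/260$ when $\tr\bI=1$. They settle the questions raised in \cite{MRT} about the second order model, but at such radii that model no longer approximates the Newtonian potential.
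\end{rem}

\appendix
\section{Hamiltonian Relative Equilibria}\label{app:A}

A relative equilibrium with momentum $\mu$ is \emph{$G_\mu$-stable} if, for each $G_\mu$-invariant neighborhood of its $G_\mu$-orbit, all solutions starting close enough to the equilibrium remain in that neighborhood. We use the following standard facts.

\begin{description}
\item[(A1)] (Patrick \cite{Pa}.) Suppose that $G$ is compact and acts freely near the relative equilibrium. If the reduced Hamiltonian has a definite Hessian there, the relative equilibrium is $G_\mu$-stable.

\item[(A2)] In Darboux coordinates the product of the eigenvalues equals the determinant of the Hessian. The spectrum is symmetric under $\Lambda\mapsto-\Lambda$ and $\Lambda\mapsto\bar\Lambda$, so a negative product forces a positive real eigenvalue.

\item[(A3)] By the same symmetry, a simple nonzero imaginary eigenvalue stays imaginary under small Hamiltonian perturbations.

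\item[(A4)] For an asymmetric body with momentum of norm $j>0$, let
\[\mathcal F(\bR,\xi)=V(\bR)-\tfrac12\,\xi\cdot\II(\bR)\xi+j|\xi| .\]
The Hessian of the reduced energy has the same nullity as $d^2\mathcal F$, and its index is smaller by one.
\end{description}

Statement (A4) is a form of the Reduced Energy Momentum method \cite{SLM}; related variational principles appear in \cite{WKM}. To prove it, write the reduced energy as a function of $(\bR,\mathbf P,\mu)$ with $|\mu|=j$. Minimizing over $\mathbf P$ gives the amended potential $V+\frac12\mu\cdot\II^{-1}\mu$ and does not change index or nullity. The function $V-\frac12\xi\cdot\II\xi+\xi\cdot\mu$ has the amended potential as its nondegenerate maximum over $\xi\in\mathbb R^3$. It has $\mathcal F$ as its nondegenerate maximum over the two-sphere $|\mu|=j$. These two eliminations remove three and two negative directions respectively.

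\section{An Inequality for Oblate Bodies}\label{app:B}

\begin{prop}\label{prop:ineq}
If $0<\theta\le1$ and $0<a\le1/3$, then $D>0$ or $e_2<0$.
\end{prop}

\begin{proof}
Put $u=-x>0$, $v=-y>0$, $n=1+u-v/2>0$ and $a_0=(u+v)/n$. By \eqref{xy}, $a_0=\theta a$. So $a_0\le a\le1/3$, which implies
\begin{equation}\label{tri}
0<u\le\tfrac12-\tfrac74v,\qquad 0<v<\tfrac27 .
\end{equation}
Fix $(u,v)$ and regard $D$ and $e_2$ as polynomials in $a$. With $Q=1+v$,
\begin{align*}
D={}&-(u+v)\big[(1+2u-v)(1-v)^2+v\big]\\
&+aQ^2\big[1+7v-5v^2+v^3+u(4-6v+5v^2)-4u^2(1-v)\big]\\
&-a^2Q^3\big[(3-2u+v)(1-u)Q+25uv\big],\\
e_2={}&(u+v)(u+v-v^2+uv^2)+aQ^2\big[v-v^2-u(3+9v-v^2)-2u^2Q\big]\\
&+a^2Q^2\big[1-v^2+u(3+7v-3v^2)-u^2(3-6v-v^2)\big].
\end{align*}
It suffices to prove that $\Psi(a)=nD-2ue_2/a$ is positive. The leading coefficient of $D$ is negative and the constant term of $e_2$ is positive. Hence $\Psi$ is concave for $a>0$, and we need only check the endpoints $a=1/3$ and $a=a_0$.

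The tables give the coefficients of the powers of $u$ at each endpoint, with lower bounds valid for $0\le v\le2/7$. For $18\Psi(1/3)$ they are
\[\begin{array}{c|l|l}
u^0&10v+47v^2-128v^3+37v^4+11v^5-2v^6&\ge8v+16v^2\\
u^1&4-54v-176v^2+15v^3+78v^4+7v^5-v^6&\ge4-54v-176v^2\\
u^2&24+236v+526v^2+66v^3-10v^4+4v^5&\ge24+236v+526v^2\\
u^3&-64+248v-48v^2-16v^3-16v^4&\ge-64
\end{array}\]
Therefore
\[9\Psi(1/3)\ge2u(1-2u)(1+8u)+v(4-27u+118u^2)+v^2(8-88u+263u^2)>0,\]
because both quadratics in $u$ have negative discriminant.

For $4n\Psi(a_0)/v$ they are
\[\begin{array}{c|l|l}
u^0&34v-51v^2-98v^3-87v^4-17v^5-6v^6&\ge v(34-88v)\\
u^1&2-7v-234v^2-255v^3-243v^4-80v^5+4v^6&\ge-v(8+332v)\\
u^2&100-112v-530v^2-468v^3-130v^4&\ge12\\
u^3&72-196v-280v^2-156v^3-20v^4&\ge-12\\
u^4&16-80v-64v^2-16v^3&\ge-16
\end{array}\]
Using \eqref{tri} in the term linear in $u$, we get
\[4n\Psi(a_0)/v\ge v(30-240v+581v^2)+4u^2(3-3u-4u^2)>0 .\qedhere\]
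\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~Z. Abul'naga, Yu.~V. Barkin, Regular motions of a body in the gravity field of a sphere, \emph{Astron. Zh.} 56 (1979).
\bibitem{Be} J.~A. Beck, \emph{Relative Equilibria of a Rigid Satellite in a Central Gravitational Field}, PhD thesis, Air Force Institute of Technology, 1997.
\bibitem{Ch} F.~L. Chernous'ko, On the stability of regular precession of a satellite, \emph{Prikl. Mat. Mekh.} 28 (1964).
\bibitem{CD} F. Crespo, H.~R. Dullin, A general framework for relative equilibria in the symmetric full gravitational $N$-body problem, arXiv:2605.30644.
\bibitem{De} A. Deprit, Elimination of the nodes in problems of $n$ bodies, \emph{Celestial Mech.} 30 (1983), 181--195.
\bibitem{Li} P.~W. Likins, Stability of a symmetrical satellite in attitudes fixed in an orbiting reference frame, \emph{J. Astronaut. Sci.} 12 (1965), 18--24.
\bibitem{MRT} M.~C. Mu\~noz-Lecanda, M. Rodr\'iguez-Olmos, M. Teixid\'o-Rom\'an, A Hamiltonian study of the stability and bifurcations for the satellite problem, \emph{J. Nonlinear Sci.} 25 (2015), 1347--1390. Statements are quoted from arXiv:1405.2714.
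\bibitem{Pa} G.~W. Patrick, Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space, \emph{J. Geom. Phys.} 9 (1992), 111--119.
\bibitem{SLM} J.~C. Simo, D. Lewis, J.~E. Marsden, Stability of relative equilibria. Part I: The reduced energy-momentum method, \emph{Arch. Rational Mech. Anal.} 115 (1991), 15--59.
\bibitem{VMG} M. Vereshchagin, A.~J. Maciejewski, K. Go\'zdziewski, Relative equilibria in the unrestricted problem of a sphere and symmetric rigid body, \emph{Mon. Not. R. Astron. Soc.} 403 (2010); arXiv:0912.2299.
\bibitem{WKM} L.-S. Wang, P.~S. Krishnaprasad, J.~H. Maddocks, Hamiltonian dynamics of a rigid body in a central gravitational field, \emph{Celestial Mech. Dynam. Astronom.} 50 (1991), 349--386.
\end{thebibliography}

\end{document}
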